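\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prop}{Prop}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Wong--Rosay theorem for proper self-maps]{On the Wong--Rosay theorem for proper holomorphic self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Wong--Rosay characterization of the ball holds for proper holomorphic self-maps of unbounded degree when the boundary is real-algebraic near the accumulation point, and can fail when the boundary is real-analytic there.
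\end{abstract}

\maketitle

\section{Introduction}

A well-known theorem of B. Wong \cite{Wong} and J.-P. Rosay \cite{Rosay} says that a bounded domain $\om\subset\C^n$ is biholomorphic to the unit ball $\B$ as soon as an orbit of $\Aut(\om)$ accumulates at a strongly pseudoconvex boundary point. Nothing is assumed about the rest of the boundary. N. Ourimi \cite{Our} extended this to sequences of proper holomorphic maps of bounded degree, which leaves the following question:

\begin{ques}\label{q}
Let $\om\subset\C^n$, $n\ge2$, be a bounded domain whose boundary is smooth and strongly pseudoconvex near a point $p$. Suppose that
\begin{equation}\label{star}
\begin{gathered}
\text{there are proper holomorphic maps } f_j:\om\to\om\\
\text{and a point } a\in\om \text{ such that } f_j(a)\to p.
\end{gathered}\tag{$*$}
\end{equation}
Must $\om$ be biholomorphic to $\B$, whatever the degrees of the $f_j$?
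\end{ques}

We answer this question, and describe what \eqref{star} implies in general. Throughout, $n\ge 2$ and smooth means $C^\infty$. We write $\Prop(\om)$ for the semigroup of proper holomorphic self-maps of $\om$, and $S$ for the part of $\partial\om$ that is smooth and strongly pseudoconvex. A hypersurface is \emph{spherical} if it is locally CR diffeomorphic to $\partial\B$. \vspace{2mm}

The general statement is that all proper self-maps of $\om$ are simultaneously semiconjugate to automorphisms of the ball:

\begin{thm}\label{thm1}
Let $\om\subset\C^n$ be a bounded domain satisfying \eqref{star} at a point $p\in S$. Then $\om$ is pseudoconvex, and there is a holomorphic map $\sigma:\om\to\B$ with these properties:
\begin{enumerate}[(i)]
\item $\sigma$ extends smoothly to $\om\cup S$, and $\sigma|_S$ is a local CR diffeomorphism into $\partial\B$. In particular all of $S$ is spherical.
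\item There is a homomorphism $\rho:\Prop(\om)\to\Aut(\B)$ such that $\sigma\circ g=\rho(g)\circ\sigma$ for every $g\in\Prop(\om)$.
\item $\om$ is biholomorphic to $\B$ if and only if the fibres of $\sigma$ over some dense open subset of $\B$ are finite and of bounded cardinality.
\end{enumerate}
\end{thm}

It follows that Question \ref{q} has a positive answer when $\partial\om$ is real-algebraic near $p$, for instance when $\om$ is semialgebraic. The algebraic piece can even lie elsewhere:

\begin{thm}\label{thm2}
Let $\om\subset\C^n$ be a bounded domain satisfying \eqref{star} at a point $p\in S$. If a nonzero real polynomial vanishes on a nonempty open subset of $S$, then $\om$ is biholomorphic to $\B$.
\end{thm}

In general the answer is negative, even for the iterates of a single map:

\begin{thm}\label{thm3}
For every $n\ge2$ there are a bounded contractible pseudoconvex domain $\om\subset\C^n$ and a map $f\in\Prop(\om)$ of degree $2$ such that
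\begin{enumerate}[(i)]
\item $\partial\om$ is a smooth real-analytic hypersurface outside one point;
\item the iterates of $f$ converge to a real-analytic strongly pseudoconvex boundary point;
\item $\om$ is not biholomorphic to $\B$.
\end{enumerate}
\end{thm}

{\bf Remark:} No such example has a boundary that is smooth and real-analytic everywhere. Indeed, by E. Bedford and S. Bell \cite{BB}, the proper self-maps of a bounded pseudoconvex domain with such a boundary are automorphisms, and then the Wong--Rosay theorem applies. \vspace{2mm}

Question \ref{q} belongs to the circle of problems that began with H. Alexander's theorem that $\Prop(\B)=\Aut(\B)$ \cite{Al77}; see the survey \cite{PSS}. E. Opshtein \cite{Op1} proposed studying these problems through the dynamics of the map. When orbits remain in a compact set, non-injective self-maps of domains with spherical boundary pieces are known: they come from Latt\`es maps (see C. Dupont \cite{Dup}). For orbits that tend to the boundary, Opshtein obtained sphericity from contracting sequences of injective CR maps, and applied this to iterates \cite{Op2}. Theorem \ref{thm1} requires no injectivity and no relation among the $f_j$. Its map $\sigma$ is a single-valued form of the developing map of D. Burns and S. Shnider \cite{BS}. \vspace{2mm}

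\textbf{Outline of proof:} The difficulty in Theorem \ref{thm1} is that $f_j$ may send points of $S$ into the part of $\partial\om$ about which we know nothing. Moreover, without a bound on the degree, convergence inside $\om$ gives no equicontinuity on $S$.

We compose $f_j$ with a plurisubharmonic barrier at $p$, and show that the component of a superlevel set containing a given base point reaches every open piece of $S$. This is a version, in several variables, of the argument that S. Gupta and H. Seshadri \cite[\S3]{GS} use for complex geodesics. At the points so reached, $f_j$ is a local CR diffeomorphism.

If the CR curvature were nonzero somewhere, it would normalize the Levi form into a metric preserved by all these local maps, as in the work of S. Webster \cite{Web2}. By lifting curves we would find a fixed open piece of $S$ that infinitely many $f_j$ keep away from $p$, which the barrier forbids. So $S$ is spherical, and in spherical charts each $f_j$ with $j$ large is an automorphism of $\B$. This allows us to continue a chart at $p$ to the whole domain. In the algebraic case the continuation has bounded valence, which forces all degrees to be $1$.

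The example is a modification of the domain $\{|\Theta(\zeta)|^2+|w|^2<1\}$, where $\Theta$ linearizes a Blaschke product at an attracting fixed point on the unit circle. The function $\Theta$ is described in the Appendix. \vspace{2mm}

\textbf{Note:} The main result of \cite{Op3} asserts a positive answer to Question \ref{q} when the $f_j$ are iterates of one map. Theorem \ref{thm3} shows that, for arbitrary bounded domains, this assertion needs a further hypothesis. Our example has a singular boundary point, so it does not bear on domains whose entire boundary is smooth. For those domains we prove Theorem \ref{thm1}, but do not decide whether $\sigma$ must be injective.

\section{Preliminaries}

\subsection{Proper maps at strongly pseudoconvex points}

Let $\om\subset\C^n$ be a bounded domain. Precisely, a boundary point $x$ belongs to $S$ if $\om\cap U=\{\varrho<0\}$ for a neighborhood $U$ of $x$ and a smooth strictly plurisubharmonic function $\varrho$ on $U$ with $d\varrho\ne0$.

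A map $f\in\Prop(\om)$ is a finite branched covering. Its degree is the number of preimages of a regular value, and the regular values form a dense open set. Maps of degree $1$ are automorphisms. A \emph{cluster value} of $f$ at $x\in\partial\om$ is a limit of $f(z_k)$ for some sequence $z_k\to x$ in $\om$. By properness, cluster values lie in $\partial\om$.

\begin{defn}
A map $f\in\Prop(\om)$ is \emph{regular} at $x\in S$ if it extends smoothly to a neighborhood of $x$ in $\overline\om$, and the extension restricts to a CR diffeomorphism from a neighborhood of $x$ in $S$ onto an open subset of $S$.
\end{defn}

The regular points of $f$ form an open subset of $S$. We use the following criterion several times.

\begin{thm}[Forstneri\v{c}--Rosay \cite{FR}, Pinchuk--Tsyganov \cite{PT}]\label{reg}
If $f\in\Prop(\om)$ has a cluster value $y\in S$ at a point $x\in S$, then $f$ is regular at $x$ and $f(x)=y$.
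\end{thm}

Here \cite{FR} gives a continuous extension near $x$, with no assumption on the boundary away from $x$ and $y$. The extension is a nonconstant continuous CR map between smooth strongly pseudoconvex hypersurfaces of $\C^n$, and such a map is a smooth local diffeomorphism by \cite{PT}.

\subsection{CR structure on $S$}

Fix a smooth contact form $\theta$ on $S$ whose kernel is the complex tangent space and whose Levi form is positive. Let $|X|$ be the norm of a vector $X\in\ker\theta$ in the Levi form. A piecewise smooth curve in $S$ is \emph{horizontal} if it is tangent to $\ker\theta$, and we measure its length with this norm.

Let $d(x,y)$ be the infimum of the lengths of horizontal curves from $x$ to $y$, and let $Q(x,r)=\{y\in S: d(x,y)<r\}$. By the Chow--Rashevskii theorem (see \cite{Mon}), $d$ induces the usual topology on each component of $S$. In particular, small balls $Q(x,r)$ have compact closure in $S$.

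\begin{thm}[Cartan \cite{Car}, Chern--Moser \cite{CM}]\label{curv}
There is a continuous function $q:S\to[0,\infty)$ such that
\begin{enumerate}[(i)]
\item an open subset of $S$ is spherical if and only if $q$ vanishes on it;
\item if $F$ is a CR diffeomorphism between open subsets of $S$ and $F^*\theta=u\theta$, then $q=u\cdot(q\circ F)$.
\end{enumerate}
\end{thm}

For $n\ge3$ one takes for $q$ the norm of the Chern--Moser tensor, and for $n=2$ the square root of the norm of Cartan's tensor. In (ii) we have $u>0$ and $|F_*X|^2=u|X|^2$. Therefore
\begin{equation}\label{inv}
q(F(x))\,|F_*X|^2=q(x)\,|X|^2\qquad\text{for } X\in\ker\theta_x .
\end{equation}

\begin{defn}
A \emph{spherical chart} at $x\in S$ is a pair $(U,\chi)$ as follows. The set $U$ is an open neighborhood of $x$ in $\C^n$, with $U\cap\om$ connected and $U\cap\partial\om\subset S$. The map $\chi:U\cap\overline\om\to\overline\B$ is smooth, embeds $U\cap\om$ holomorphically in $\B$, and is a CR diffeomorphism from $U\cap\partial\om$ onto an open subset of $\partial\B$.
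\end{defn}

If $S$ is spherical near $x$, such a chart exists, by Lewy's extension of CR functions to the pseudoconvex side. Two charts are compared by means of the following theorem.

\begin{thm}[Poincar\'e, Alexander \cite{Al74}]\label{PA}
A smooth CR diffeomorphism between connected open subsets of $\partial\B$ is the restriction of an element of $\Aut(\B)$.
\end{thm}

\section{Maps accumulating at a boundary point}

Throughout this section $\om$, $p$ and $f_j$ are as in \eqref{star}. The section is devoted to the following statement, from which Theorem \ref{thm1} will follow quickly.

\begin{prop}[Local linearization]\label{main}
The hypersurface $S$ is spherical. Moreover, let $(U,\chi)$ be a spherical chart at $p$, let $(U_0,\chi_0)$ be a spherical chart at any point of $S$, and let $a_0\in U_0\cap\om$. Then for every large $j$ there is $A_j\in\Aut(\B)$ such that
$$\chi\circ f_j=A_j\circ\chi_0\quad\text{near } a_0 .$$
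\end{prop}

\subsection{The barrier}

Let $\varrho$ be a strictly plurisubharmonic defining function near $p$. Choose $c,t>0$ so small that $\varrho-c|z-p|^2$ is plurisubharmonic for $|z-p|<t$. For $z\in\overline\om$ put
$$\psi(z)=\begin{cases}\max\{\varrho(z)-c|z-p|^2,\ -ct^2/4\}&\text{if } |z-p|<t,\\ -ct^2/4&\text{otherwise.}\end{cases}$$
Then $\psi$ is continuous on $\overline\om$ and plurisubharmonic on $\om$. It vanishes at $p$ and is negative elsewhere. Hence the compact sets $\{\psi\ge-\ep\}$ shrink to $p$ as $\ep\to0$.

\begin{lem}\label{conv}
The maps $f_j$ converge to $p$ uniformly on compact subsets of $\om$.
\end{lem}

\begin{proof}
By Montel's theorem it is enough to identify a subsequential limit $f:\om\to\overline\om$. The function $\psi\circ f$ is a locally uniform limit of plurisubharmonic functions, and it attains its maximum $0$ at $a$. So it vanishes identically, and $f\equiv p$.
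\end{proof}

\subsection{Boundary values close to $p$}

\begin{lem}\label{reach}
Let $W\subset\C^n$ be an open set such that $D=W\cap\om$ is connected, and let $E\subset W\cap S$ be nonempty and open in $S$. Fix $a_0\in D$ and $\ep>0$. For large $j$, let $V_j$ be the component of
$$\{z\in D:\ \psi(f_j(z))>-\ep\}$$
that contains $a_0$. Then $\overline{V_j}\cap E\neq\emptyset$ for all large $j$.
\end{lem}

\begin{proof}
The component $V_j$ exists for large $j$ by Lemma \ref{conv}. Suppose that $\overline{V_j}\cap E=\emptyset$ along a subsequence. Take a Euclidean ball $B_0\subset W$ centered at a point of $E$ with $B_0\cap\partial\om\subset E$. On the connected open set $D'=D\cup B_0$ define
$$v_j=\begin{cases}-\psi\circ f_j&\text{on } V_j,\\ \ep&\text{on } D'\setminus V_j.\end{cases}$$
A point of $\partial V_j\cap D'$ does not lie in $E$, so it lies in $D$, and $-\psi\circ f_j=\ep$ there. Thus $v_j$ is continuous and $0\le v_j\le\ep$. It is superharmonic on $V_j$, and it takes the value $\ep$ at all other points. Hence it is superharmonic on $D'$.

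After passing to a further subsequence, $v_j$ converges in $L^1_{\rm loc}(D')$ to a superharmonic function $v\ge0$. Since $v_j\to0$ uniformly near $a_0$, the minimum principle gives $v\equiv0$. But every $v_j$ equals $\ep$ on the nonempty open set $B_0\setminus\overline\om$, a contradiction.
\end{proof}

Suppose that $\ep$ is so small that $\{\psi\ge-\ep\}\cap\partial\om\subset S$, and let $x\in\overline{V_j}\cap E$. Approaching $x$ from within $V_j$, we find a cluster value of $f_j$ at which $\psi\ge-\ep$. Theorem \ref{reg} then shows that
\begin{equation}\label{good}
f_j\text{ is regular at } x\quad\text{and}\quad \psi(f_j(x))\ge-\ep .
\end{equation}

\subsection{Vanishing of the curvature}

\begin{prop}\label{flat}
The function $q$ vanishes identically on $S$.
\end{prop}

\begin{proof}
Suppose that $q(x_0)>0$. Choose $r>0$ and $0<m\le M$ such that the balls $Q(x_0,3r)$ and $Q(p,3r)$ have compact closure in $S$, that $q\le M$ on both, and that $q\ge m$ on $Q(x_0,3r)$. Put $\ell=r\sqrt{m/M}$. \vspace{2mm}

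{\bf Step 1:} \emph{There is a point $y_0\neq p$ with $d(p,y_0)<\ell/2$ and $q(y_0)>0$.}

Apply Lemma \ref{reach} and \eqref{good} with $W=\C^n$, $E=Q(x_0,r)$ and smaller and smaller $\ep$. For large $j$ we get points $x_j\in Q(x_0,r)$ such that $f_j$ is regular at $x_j$ and $f_j(x_j)\to p$. By \eqref{inv} we have $q(f_j(x_j))>0$. So $p$ lies in the closure of the open set $\{q>0\}$, and $y_0$ exists. We fix it from now on. \vspace{2mm}

{\bf Step 2:} \emph{For large $j$ there is a regular point $x_j'\in Q(x_0,2r)$ of $f_j$ with $f_j(x_j')=y_0$.}

For large $j$ we have $d(f_j(x_j),p)<\ell/2$. So there is a horizontal curve $\gamma:[0,1]\to S$ of length less than $\ell$ from $f_j(x_j)$ to $y_0$. It lies in $Q(p,3r)$.

Since $f_j$ is a local CR diffeomorphism at its regular points, an initial part of $\gamma$ lifts to a horizontal curve $\tilde\gamma$ of regular points starting at $x_j$. Consider such a lift on an interval $[0,T)$, where $T\le1$. While it remains in $Q(x_0,3r)$, equation \eqref{inv} gives
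$$|\tilde\gamma'|\le\sqrt{M/m}\;|\gamma'| .$$
Thus its length is less than $r$, and it cannot leave $Q(x_0,2r)$. It therefore converges to a point $x\in Q(x_0,2r)$ as the parameter tends to $T$.

Choosing points of $\om$ close enough to points of $\tilde\gamma$, we see that $\gamma(T)$ is a cluster value of $f_j$ at $x$. By Theorem \ref{reg}, $f_j$ is regular at $x$ and $f_j(x)=\gamma(T)$. So the lift extends to $[0,T]$, and beyond $T$ if $T<1$. Consequently all of $\gamma$ lifts, and we take $x_j'=\tilde\gamma(1)$. \vspace{2mm}

{\bf Step 3:} \emph{The map $f_j$ stays away from $p$ on a ball of fixed radius about $x_j'$.}

Choose $s,m'>0$ such that the closure $Y$ of $Q(y_0,2s)$ in $S$ is compact, $p\notin Y$, and $q\ge m'$ on $Y$. Put $\tau=\min\{r,s\sqrt{m'/M}\}$. Let $\beta$ be a horizontal curve of length less than $\tau$ starting at $x_j'$. It lies in $Q(x_0,3r)$.

Suppose that $f_j$ is regular along $\beta|_{[0,T)}$. While $f_j\circ\beta$ remains in $Y$, equation \eqref{inv} gives
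$$|(f_j\circ\beta)'|\le\sqrt{M/m'}\;|\beta'| .$$
So $f_j\circ\beta|_{[0,T)}$ has length less than $s$, stays in $Q(y_0,s)$, and has a limit there. That limit is a cluster value at $\beta(T)$, so $f_j$ is regular at $\beta(T)$ as well. Since regularity is an open condition, it holds along all of $\beta$. We conclude that
\begin{equation}\label{away}
f_j\text{ is regular on } Q(x_j',\tau)\quad\text{and}\quad f_j(Q(x_j',\tau))\subset Y .
\end{equation}

Now pass to a subsequence along which $x_j'\to x'\in S$. The set $E=Q(x',\tau/2)$ lies in $Q(x_j',\tau)$ for large $j$. Choose $\ep>0$ with $\psi\le-2\ep$ on $Y$. By \eqref{away}, each point of $E$ has a neighborhood in $\overline\om$ on which $\psi\circ f_j<-\ep$. This contradicts Lemma \ref{reach}.
\end{proof}

\subsection{The maps in spherical charts}

\begin{proof}[Proof of Proposition \ref{main}]
By Proposition \ref{flat} and Theorem \ref{curv}, $S$ is spherical.

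Choose $\ep>0$ with $\{\psi\ge-\ep\}\subset U$. Apply Lemma \ref{reach} with $W=U_0$ and $E=U_0\cap\partial\om$. For large $j$ we obtain a connected open set $V_j\subset U_0\cap\om$ containing $a_0$, with $f_j(V_j)\subset U\cap\om$, and a point $x\in\overline{V_j}\cap E$. By \eqref{good}, $f_j$ is regular at $x$ and $f_j(x)\in U\cap\partial\om$.

Thus $\chi\circ f_j\circ\chi_0^{-1}$ is a CR diffeomorphism from a connected neighborhood of $\chi_0(x)$ in $\partial\B$ onto an open subset of $\partial\B$. By Theorem \ref{PA} it agrees with some $A_j\in\Aut(\B)$. The map
$$\chi\circ f_j-A_j\circ\chi_0$$
is holomorphic on a connected one-sided neighborhood of $x$, and has boundary values zero on $\partial\om$ near $x$. By boundary uniqueness it vanishes on that one-sided neighborhood, which meets $V_j$. The same map is holomorphic on the connected set $V_j$, so it vanishes on all of $V_j$.
\end{proof}

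\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

We begin with Theorem \ref{thm1}. Take a small Euclidean ball $B_1$ about $p$ such that $B_1\cap\om$ is pseudoconvex, and let $\om_j=f_j^{-1}(B_1\cap\om)$. As $f_j$ is proper, it pulls a plurisubharmonic exhaustion of $B_1\cap\om$ back to one of $\om_j$. So $\om_j$ is pseudoconvex. By Lemma \ref{conv}, each compact subset of $\om$ lies in $\om_j$ for large $j$. Hence the plurisubharmonic functions $-\log\dist(\cdot,\partial\om_j)$ converge locally uniformly to $-\log\dist(\cdot,\partial\om)$, and $\om$ is pseudoconvex. \vspace{2mm}

Next fix a spherical chart $(U,\chi)$ at $p$ and a point $a_1\in U\cap\om$. By Proposition \ref{main}, for large $j$ there is $A_j\in\Aut(\B)$ with $\chi\circ f_j=A_j\circ\chi$ near $a_1$. Let $G\Subset\om$ be a connected open set containing $a_1$. For large $j$ we have $f_j(G)\subset U\cap\om$, so
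\begin{equation}\label{sigma}
A_j^{-1}\circ\chi\circ f_j:G\to\B
\end{equation}
is a holomorphic map that agrees with $\chi$ near $a_1$. By the identity theorem it does not depend on $j$. Letting $G$ increase to $\om$, we get a holomorphic map $\sigma:\om\to\B$. The identity theorem also shows that $\sigma=\chi$ on $U\cap\om$, and that
\begin{equation}\label{semi}
\sigma\circ f_j=A_j\circ\sigma\quad\text{on }\om,\text{ for all large } j.
\end{equation}

To prove (i), let $(U_0,\chi_0)$ be a spherical chart at any point of $S$, and let $a_0\in U_0\cap\om$. For large $j$, Proposition \ref{main} gives $A_j'\in\Aut(\B)$ with $\sigma\circ f_j=A_j'\circ\chi_0$ near $a_0$. By \eqref{semi}, $\sigma=A_j^{-1}\circ A_j'\circ\chi_0$ on $U_0\cap\om$. This is the required extension.

To prove (ii), let $g\in\Prop(\om)$. By Lemma \ref{conv}, the sequence $f_j\circ g$ also satisfies \eqref{star}. Applying Proposition \ref{main} to this sequence, we get for large $j$ an automorphism $A_j''$ with $\sigma\circ f_j\circ g=A_j''\circ\sigma$ near $a_1$, and hence on $\om$. By \eqref{semi},
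$$\sigma\circ g=\rho(g)\circ\sigma,\qquad\text{where }\rho(g)=A_j^{-1}\circ A_j''.$$
This equation determines $\rho(g)$, because $\sigma(\om)$ has interior points. It follows that $\rho$ is a homomorphism.

To prove (iii), suppose first that $\om$ is biholomorphic to $\B$. Then the $f_j$ are automorphisms by Alexander's theorem \cite{Al77}, and \eqref{sigma} shows that $\sigma$ is injective.

Conversely, suppose that the fibres of $\sigma$ over a dense open set $O\subset\B$ have at most $N$ points. Let $g\in\Prop(\om)$ and $k\ge1$. Since $\sigma$ is an open map on $U\cap\om$, there is a regular value $y\in U\cap\om$ of the iterate $g^k$ such that $\rho(g)^{-k}(\sigma(y))\in O$. By (ii), $\sigma$ sends each of the $(\deg g)^k$ preimages of $y$ to this point. So $(\deg g)^k\le N$ for all $k$, and $g$ is an automorphism. In particular the $f_j$ are automorphisms, and the Wong--Rosay theorem shows that $\om$ is biholomorphic to $\B$. Theorem \ref{thm1} is proved.

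\subsection{Algebraic boundary: Proof of Theorem \ref{thm2}}

Among the nonzero real polynomials that vanish on a nonempty open subset of $S$, choose one of least degree. Its gradient does not vanish identically on that subset. So $S$ is a nonsingular real-algebraic hypersurface near some point $x$.

By Theorem \ref{thm1}(i), $\sigma$ is a CR diffeomorphism from a neighborhood of $x$ in $S$ onto an open subset of $\partial\B$. We use two classical facts. First, a smooth CR diffeomorphism between real-analytic strongly pseudoconvex hypersurfaces extends biholomorphically to a neighborhood; this is the Lewy--Pinchuk reflection principle \cite{Pin}. Second, a local biholomorphism between Levi nondegenerate real-algebraic hypersurfaces of $\C^n$, $n\ge 2$, is algebraic; this is Webster's theorem \cite{Web1}.

Apply these to the local inverse of $\sigma$. We get nonzero polynomials $P_1,\dots,P_n$ on $\C^n\times\C$ such that
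$$P_k(\sigma(z),z_k)=0,\qquad k=1,\dots,n,$$
for $z\in\om$ near $x$. By the identity theorem these equations hold on all of $\om$.

Let $O$ be the dense open set of $w\in\B$ for which none of the polynomials $P_k(w,\cdot)$ is identically zero. Over $O$, each fibre of $\sigma$ has at most $\prod_k\deg P_k$ points. Theorem \ref{thm1}(iii) finishes the proof. \qed

\subsection{Analytic boundary: Proof of Theorem \ref{thm3}}

Let $\Delta$ be the unit disc, and consider the Blaschke product
$$b(\zeta)=\frac{2\zeta^2+\zeta+1}{\zeta^2+\zeta+2}.$$
Lemma \ref{koenigs} provides a compact set $K\subset\partial\Delta\setminus\{1\}$ and a meromorphic function $\Theta$ on $\widehat\C\setminus K$ such that $\{|\Theta|<1\}=\Delta$ and
\begin{equation}\label{func}
\Theta\circ b=\frac{3\Theta+1}{\Theta+3}.
\end{equation}
Put
$$\varrho(\zeta,w)=|\Theta(\zeta)|^2+|w|^2-1,\qquad \om_0=\{(\zeta,w)\in\Delta\times\C^{n-1}:\ \varrho(\zeta,w)<0\}.$$
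The domain $\om_0$ is bounded and pseudoconvex. It is contractible, since scaling $w$ retracts it onto $\Delta\times\{0\}$. Define
$$F(\zeta,w)=\Big(b(\zeta),\ \frac{\sqrt8\,w}{\Theta(\zeta)+3}\Big).$$
Since $2<|\Theta+3|<4$ on $\Delta$, this is a proper self-map of $\Delta\times\C^{n-1}$ of degree $2$. From \eqref{func} and the identity $|t+3|^2-|3t+1|^2=8(1-|t|^2)$ we get
$$\varrho\circ F=\frac{8\varrho}{|\Theta+3|^2}.$$
Hence $F^{-1}(\om_0)=\om_0$, and $F$ is a proper self-map of $\om_0$ of degree $2$. By Alexander's theorem, $\om_0$ is not biholomorphic to $\B$.

By Lemma \ref{koenigs}, $F^k(0,0)=(b^k(0),0)$ converges to $p_0=(1,0)$. Also $\Theta(1)=1$ and $\Theta'(1)\ne0$. So the map $(\zeta,w)\mapsto(\Theta(\zeta),w)$ is biholomorphic near $p_0$, and there it identifies $\om_0$ with a piece of $\B$. Thus $p_0$ is a real-analytic strongly pseudoconvex boundary point. This already answers Question \ref{q}. \vspace{2mm}

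It remains to collapse the part of $\partial\om_0$ over $K$ to one point. By Lemma \ref{peak} there is an open neighborhood $N$ of $\overline\Delta\setminus K$ in $\C\setminus K$, and a zero-free holomorphic function $h$ on $N$, such that $|h|\le1$ on $\Delta$ and $h(\zeta)\to0$ as $\zeta\in\Delta$ tends to $K$. Shrinking $N$, we may assume that $\Theta$ has no poles in $N$.

Let $Z=N\times\{|w|<2\}$. Then $\om_0=\{x\in Z:\varrho(x)<0\}$. Moreover $d\varrho\neq0$ at each zero $(\zeta,w)\in Z$ of $\varrho$. This is clear if $w\neq0$. If $w=0$, then $|\Theta(\zeta)|=1$, so $\zeta\in\partial\Delta\setminus K$ and $\Theta'(\zeta)\ne0$. Define $\Psi:Z\to\C^n$ by
$$\Psi(\zeta,w)=h(\zeta)\,\big(2+w_1,\ (2+w_1)\zeta,\ w_2,\dots,w_{n-1}\big).$$
Its first component has no zeros. The quotient of the second component by the first is $\zeta$, and once $\zeta$ is known, $\Psi$ determines $w$. So $\Psi$ is injective, and hence biholomorphic onto an open subset of $\C^n\setminus\{0\}$. Set
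$$\om=\Psi(\om_0),\qquad f=\Psi\circ F\circ\Psi^{-1}.$$
Then $\om$ is bounded and biholomorphic to $\om_0$.

Any boundary point of $\om$ is a limit of points $\Psi(x_k)$, where $x_k\in\om_0$ converges to some $(\zeta,w)\in\partial\om_0$. If $\zeta\in K$, this limit is $0$. Otherwise $(\zeta,w)\in Z$, and $\varrho\circ\Psi^{-1}$ is a real-analytic defining function for $\om$ near the limit. So $\partial\om\setminus\{0\}$ is a smooth real-analytic hypersurface.

Finally, one orbit of $f$ converges to the strongly pseudoconvex point $\Psi(p_0)\ne0$. By Lemma \ref{conv}, the iterates of $f$ converge to this point locally uniformly. \qed

\appendix

\section{}

\subsection{The linearizing function}

The next lemma is a special case of the classical linearization of Koenigs and Valiron \cite{Val}. We include the short proof.

\begin{lem}\label{koenigs}
There is a compact set $K\subset\partial\Delta\cap\{\re\zeta\le0\}$ with $b^{-1}(K)=K$ such that:
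\begin{enumerate}[(i)]
\item on each compact subset of $\widehat\C\setminus K$ we have $|b^k-1|\le C(4/7)^k$ for some $C$ and all large $k$;
\item there is a meromorphic function $\Theta$ on $\widehat\C\setminus K$ that satisfies \eqref{func} and $\Theta(1)=1$;
\item $|\Theta|<1$ on $\Delta$ and $|\Theta|>1$ outside $\overline\Delta$, while $|\Theta|=1$ and $\Theta'\ne0$ on $\partial\Delta\setminus K$.
\end{enumerate}
\end{lem}

\begin{proof}
The Cayley transform $\phi(z)=(z-i)/(z+i)$ conjugates $R(z)=2z-1/z$ to $b$. It conjugates $z\mapsto2z$ to $\zeta\mapsto(3\zeta+1)/(\zeta+3)$. We have
$$\im R(z)=(2+|z|^{-2})\im z .$$
Also $|R(z)|-1\ge2(|z|-1)$ for $|z|\ge1$, and $|R(z)|\ge\frac74|z|$ for $|z|\ge2$. So the basin of attraction of $\infty$ is open, and its complement $J$ is a completely invariant compact subset of $[-1,1]$. Put $K=\phi(J)$. Then (i) holds, because $1-\phi(z)=2i/(z+i)$.

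On the basin define
$$\kappa(z)=\lim_{k\to\infty}\frac{R^k(z)}{2^k}=z-\sum_{k\ge0}\frac1{2^{k+1}R^k(z)} .$$
On each compact set a tail of the series converges uniformly. So $\kappa$ is meromorphic, $\kappa\circ R=2\kappa$ and $\kappa(\infty)=\infty$. For non-real $z$, the imaginary part of each term $-1/R^k(z)$ has the same sign as $\im z$. Thus $\kappa$ maps the upper and the lower half-plane into themselves.

Let $\Theta=\phi\circ\kappa\circ\phi^{-1}$. This gives (ii) and the statements about $|\Theta|$ in (iii). Near a critical point on $\partial\Delta\setminus K$, the set $\{|\Theta|=1\}$ would contain at least two crossing arcs. Since this set lies in $\partial\Delta$, there is no such point.
\end{proof}

\subsection{A function vanishing on $K$}

We adapt Fatou's construction of holomorphic functions with prescribed zeros on the circle.

\begin{lem}\label{peak}
There is a zero-free holomorphic function $h$ on a neighborhood of $\overline\Delta\setminus K$ such that $|h|\le1$ on $\Delta$ and $h(\zeta)\to0$ as $\zeta\in\Delta$ tends to $K$.
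\end{lem}

\begin{proof}
By Lemma \ref{koenigs}(i), the series $H=\sum_{k\ge0}(1-b^k)$ defines a meromorphic function on $\widehat\C\setminus K$. It has no poles in $\overline\Delta\setminus K$. Each term is continuous on $\overline\Delta$ and has nonnegative real part there. On $K$ this real part is at least $1$, because $b^k(K)\subset K\subset\{\re\zeta\le0\}$. Hence $\re H\ge0$ on $\overline\Delta\setminus K$, and $\re H(\zeta)\to\infty$ as $\zeta\in\Delta$ tends to $K$. Take $h=1/(1+H)$.
\end{proof}

\end{document}
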